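\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\FY}{\mathrm{FY}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\out}{\mathrm{out}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\rk}{rk}

\title{Chow rings of matroids as permutation representations, without the stabilizer condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angarone, Nathanson and Reiner lifted the Hard Lefschetz theorem for the Chow ring of a matroid to equivariant injections between monomial bases, assuming a stabilizer condition on the building set. We extend their theorem to all building sets and all symmetry groups. Unimodality is then replaced by a periodic version, governed by a divisibility condition on the two degrees, and we show that this condition cannot be weakened.
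\end{abstract}

\maketitle

\section{Introduction}

To a simple matroid $\M$ on a ground set $E$ and a \emph{building set} $\G$ of its flats, Feichtner and Yuzvinsky \cite{FY} attached a graded $\Z$-algebra $A=\bigoplus_{k=0}^rA^k$, the \emph{Chow ring}. Here $r=\rk(E)-|\max\G|$, so $\M$ has rank $r+1$ in the usual case $E\in\G$. This ring satisfies Poincar\'e duality and the Hard Lefschetz theorem \cite{AHK,PP}, which makes the ranks of the $A^k$ symmetric and unimodal. It also has a $\Z$-basis of \emph{FY-monomials}
\[
\FY=\Big\{\prod_{F\in N}x_F^{e_F}: N\text{ is $\G$-nested},\ 1\le e_F<m_N(F)\Big\},
\qquad m_N(F):=\rk(F)-\rk(\vee N_{<F}).
\]
Call $(\M,\G,G)$ a \emph{triple} if $G$ is a group of automorphisms of $\M$ preserving $\G$. Such a group permutes the set $\FY^k$ of FY-monomials of degree $k$.

Angarone, Nathanson and Reiner \cite[Thm.~1.1]{ANR} constructed $G$-equivariant bijections $\FY^k\to\FY^{r-k}$ and
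\begin{equation}\label{ANR}
G\text{-equivariant injections }\FY^k\into\FY^{k+1}\quad\text{for all }k<r/2.
\end{equation}
They assume that $E\in\G$, and they impose the \emph{stabilizer condition}: the setwise stabilizer $G_N$ of each nested set $N$ fixes $N$ pointwise. Without it, \eqref{ANR} can fail \cite[Rmk.~3.2]{ANR}. Our aim is to find what holds for an arbitrary triple.

The answer depends on one integer. The \emph{extended support} of an FY-monomial is the union of its support with $\max\G$. Call a flat $F$ in an extended support $N$ \emph{active} if the exponent of $x_F$ varies among the FY-monomials with extended support $N$. The \emph{width} of the triple is the least $w\ge1$ such that, for every such $N$, each $G_N$-orbit of active flats has at most $w$ elements. The stabilizer condition forces width $1$, and the width never exceeds $|G|$.

Throughout, we compare two degrees $0\le k\le j\le r-k$, and we write
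\[
u:=j-k,\qquad v:=r-k-j.
\]

\begin{thm}\label{main}
Every triple has $G$-equivariant bijections $\pi:\FY^k\to\FY^{r-k}$. Suppose that the triple has width at most $w$, and that
\begin{equation}\label{div}
\text{each of }1,2,\ldots,w\text{ divides $u$ or divides $v$.}
\end{equation}
Then there is a $G$-equivariant injection $\FY^k\into\FY^j$ in each of the following cases.
\begin{itemize}
\item[(i)] $\min(u,v)\ge T(w)$, where $T(w)$ is an integer depending only on $w$. One can take $T(1)=T(2)=0$ and $T(3)=2$.
\item[(ii)] $G$ is a $p$-group for some prime $p$.
\item[(iii)] $E\in\G$ and $\min(u,v)\ge\binom k2$.
\end{itemize}
When $E\in\G$, all of this also holds with $w=\max(k,1)$, whatever the width.
\end{thm}

The case $w=1$ contains \cite[Thm.~1.1]{ANR}. The main content is (i), whose threshold is independent of the matroid, its rank, the group and the degree $k$. Condition \eqref{div} is best possible, and so are the stated values of $T$.

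\begin{thm}\label{sharp}
If \eqref{div} fails and $k\ge2w-2$, then some triple of rank $r+1$ and width at most $w$, with $E\in\G$, has no equivariant injection $\FY^k\into\FY^j$. Moreover, any threshold in Theorem~\ref{main}(i) satisfies $T(w)\ge(w-1)(w-2)$ for $w\ge3$.
\end{thm}

For $w\ge4$ our proof does not give an explicit value of $T(w)$; see Section~\ref{further}. No unspecified constants appear in the next three classifications.

\begin{cor}\label{classify}
Consider only triples with $E\in\G$.
\begin{itemize}
\item[(i)] Fix $k,u\ge1$. Every triple with $k+u\le r/2$ has an equivariant injection $\FY^k\into\FY^{k+u}$ if and only if $\operatorname{lcm}(1,\ldots,k)$ divides $u$.
\item[(ii)] Fix $r,w$. Every triple of rank $r+1$ and width at most $w$ satisfies \eqref{ANR} if and only if $w=1$, or $w=2$ and $r$ is odd, or $r\le5$, or $r=7$.
\item[(iii)] The partition lattice $\Pi_n$, with its minimal building set and $G=\symm_n$, satisfies \eqref{ANR} if and only if $n\le7$ or $n\in\{9,11\}$.
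\end{itemize}
\end{cor}

\begin{example}
The ring in (iii) is the Chow ring of $\overline M_{0,n+1}$. For $n=10$ one has $r=8$ and width $2$. Let $F,F'$ be the flats given by two complementary blocks of size $5$. The FY-monomials whose stabilizer is the corresponding subgroup $\symm_5\wr\symm_2$ are
\[
x_Fx_{F'},\qquad x_F^2x_{F'}^2,\qquad x_F^3x_{F'}^3.
\]
So there is no equivariant injection $\FY^2\into\FY^3$. Theorem~\ref{main} provides one from $\FY^2$ to $\FY^4$.
\end{example}

An equivariant injection $\FY^k\into\FY^j$ amounts to an inequality $[\FY^k]\le[\FY^j]$ in the Burnside ring of $G$, and it makes $A^k$ a direct summand of $A^j$ over $\Z G$. Most work since \cite{ANR} concerns ranks or characters instead. Liao \cite{Liao} proved equivariant $\gamma$-positivity for the maximal building set, and Pagaria and Scognamiglio \cite{PS} gave character formulas for arbitrary building sets. Schweitzer and Vecchi \cite{SV} and Xiong \cite{Xiong} studied Hilbert series by decomposing the set of FY-monomials. Closest to our subject is Nathanson's analogue of \cite{ANR} for multipermutohedral Chow rings \cite{Nathanson}. There the bijections exist for the full symmetry group, while the injections are constructed for a subgroup and can fail for the full group. Choi, Kiem and Lee \cite[Rmk.~6.4]{CKL} had earlier observed that the primitive cohomology of $\overline M_{0,n}$ need not be a permutation representation.

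Section~\ref{background} reduces Theorem~\ref{main} to inequalities for products of principally specialized monomial symmetric functions. Section~\ref{structure} decomposes these products into nearly centered arithmetic progressions, which take the place of the symmetric chains in \cite{ANR}. Section~\ref{proof} proves Theorem~\ref{main}, and Section~\ref{sharpness} proves Theorem~\ref{sharp} and Corollary~\ref{classify}.

\section{Background}\label{background}

\subsection{Building sets and extended supports}

A set $\G$ of nonempty flats is a \emph{building set} if, for each nonempty flat $F$, the join map identifies $[\varnothing,F]$ with the product of the intervals $[\varnothing,F']$ over the maximal $F'\in\G$ contained in $F$. A subset $N\subseteq\G$ is \emph{nested} if no join of two or more pairwise incomparable members of $N$ lies in $\G$. Every nested set satisfies \cite[\S2.4]{ANR}
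\begin{equation}\label{rank-identity}
\sum_{F\in N}m_N(F)=\rk(\vee N).
\end{equation}

The next lemma is Steps 1 and 2 of \cite[\S3]{ANR}, with $\max\G$ in place of $\{E\}$.

\begin{lemma}\label{fiber}
Let $N$ be an extended support with $\ell$ members outside $\max\G$. Put $n_F=m_N(F)$ for $F\in\max\G$, and $n_F=m_N(F)-1$ for the other $F\in N$. The FY-monomials with extended support $N$ are in $G_N$-equivariant bijection with
\[
X=\prod_{F\in N}\{0,1,\ldots,n_F-1\},
\]
on which $G_N$ acts by permuting coordinates. A point $y$ has degree $\ell+\sum_Fy_F$, and $\sum_F(n_F-1)=r-2\ell$.
\end{lemma}

\begin{proof}
Adjoining maximal members of $\G$ to a nested set keeps it nested and changes none of the existing values $m_N(F)$. These values are positive for every nested set. Let $y_F$ be the exponent of $x_F$, lowered by one when $F\notin\max\G$. The last equality follows from \eqref{rank-identity}, since $\vee N=E$.
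\end{proof}

Thus $F$ is active exactly when $n_F\ge2$. Write $X^k$ for the degree $k$ part of $X$. Replacing each $y_F$ by $n_F-1-y_F$ gives bijections $X^k\to X^{r-k}$. They involve no choices, so they assemble into a $G$-equivariant bijection $\pi:\FY^k\to\FY^{r-k}$. This is the map of \cite[Rmk.~3.3]{ANR}, related there to \cite[Defn.~4.3]{PP}; we only observe that it needs no hypothesis on the triple.

\subsection{Progressions}

We work with real Laurent polynomials in $t^{1/2}$, and identify $f$ with its coefficient function $x\mapsto f[x]$ on $\frac12\Z$. Call $f$ \emph{symmetric} if $f[x]=f[-x]$. For integers $n,d\ge1$ put
\[
\pr n_d:=t^{-d(n-1)/2}\big(1+t^d+\cdots+t^{d(n-1)}\big).
\]
For $a\in\frac12\Z$, call $t^a\pr n_d$ a \emph{progression} of \emph{step} $d$, \emph{length} $n$ and \emph{midpoint} $a$. It is \emph{centered} if $a=0$. We use the Clebsch--Gordan rule
\begin{equation}\label{CG}
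\pr m_d\pr n_d=\sum_{i=0}^{\min(m,n)-1}\pr{m+n-1-2i}_d .
\end{equation}

\begin{lemma}\label{merge}
\begin{itemize}
\item[(a)] If $d$ divides $e$, then $\pr n_d$ is a sum of progressions of step $e$ with midpoints $|a|\le(e-d)/2$.
\item[(b)] If $md\ge ne$, then $\pr m_d\pr n_e$ is a sum of progressions of step $d$ with midpoints $|a|\le(d-1)e/2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), sort the exponents modulo $e$. Each class begins and ends within $e-d$ of the two ends of $\pr n_d$.

For (b), use (a) to write $\pr n_e$ as a sum of terms $t^a\pr q_{de}$ with $|a|\le(d-1)e/2$ and $(q-1)e<m$. Each $\pr q_{de}$ is a sum of binomials $t^{id/2}+t^{-id/2}$ with $0<i<m$, and possibly $1$. Finally, $\pr m_d(t^{id/2}+t^{-id/2})=\pr{m+i}_d+\pr{m-i}_d$.
\end{proof}

Measured from the middle degree $r/2$, the degrees $k$ and $j$ become $-\frac{u+v}2$ and $\frac{u-v}2$. The next lemma explains condition \eqref{div}.

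\begin{lemma}\label{compare}
Let $f$ be a symmetric nonnegative combination of progressions. Suppose that each has a step $d$ dividing $u$ or $v$, and a midpoint $a$ with $2|a|<d+\min(u,v)$. Then
\begin{equation}\label{goal}
f\left[-\tfrac{u+v}2\right]\le f\left[\tfrac{u-v}2\right].
\end{equation}
\end{lemma}

\begin{proof}
Average the decomposition with its mirror image. This gives $f=f_1+f_2$ with both summands symmetric, where the steps in $f_1$ divide $u$ and those in $f_2$ divide $v$. Put $x=-(u+v)/2$. A progression of $f_1$ containing $x$ has largest exponent at least $2a-x>x+u-d$, so it contains $x+u$. Hence $f_1[x]\le f_1[x+u]$. Likewise $f_2[x]\le f_2[x+v]$, and $f_2[x+v]=f_2[x+u]$ because $x+v=-(x+u)$.
\end{proof}

\subsection{From orbits to polynomials}\label{reduction}

To construct a $G$-equivariant injection $\FY^k\into\FY^j$, it suffices to construct a $G_N$-equivariant injection $X^k\into X^j$ for one $N$ in each $G$-orbit of extended supports, and then translate it by $G$. Inactive coordinates can be ignored.

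Let $K$ be a group of coordinate permutations of $X$ containing the image of $G_N$. Suppose that the $K$-orbits on $X$ are sorted into \emph{classes}, each consisting of isomorphic $K$-sets. The \emph{enumerator} of a class is the sum of $t^{\deg-r/2}$ over its orbits. If every enumerator satisfies \eqref{goal}, then matching orbits within each class gives the required injection.

For a partition $\mu=(\mu_1\ge\cdots\ge\mu_s)$ of $D=|\mu|$ and an integer $n\ge s$, define the symmetric Laurent polynomial
\[
P_{\mu,n}:=t^{-(n-1)D/2}\sum_{\substack{0\le y_1,\ldots,y_s<n\\ y_i\text{ distinct}}}t^{\mu_1y_1+\cdots+\mu_sy_s}.
\]
Up to a shift and a positive scalar, this is the specialization $m_\mu(1,t,\ldots,t^{n-1})$ of a monomial symmetric function.

\begin{lemma}\label{reduce}
Suppose that all $G_N$-orbits of active flats have size at most $w$. If every product of polynomials $P_{\mu,n}$ with $|\mu|\le w$ satisfies \eqref{goal}, then there is a $G_N$-equivariant injection $X^k\into X^j$.
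\end{lemma}

\begin{proof}
Take $K=\prod_O\symm_O$, over the orbits $O$ of active flats, and let $n_O$ be the common value of $n_F$ on $O$. For $y\in X$, let the partition $\mu^O$ list the multiplicities of the values of $y$ on $O$. These partitions determine the stabilizer of $y$ up to conjugacy. The class they define has as its enumerator a positive multiple of $\prod_OP_{\mu^O,n_O}$.
\end{proof}

\section{Nearly centered progressions}\label{structure}

Call a family of Laurent polynomials \emph{$w$-balanced} if there is a constant $\delta$ such that every member is a nonnegative real combination of progressions with steps at most $w$ and midpoints $|a|\le\delta$. By Lemma~\ref{merge}(b), the products $fg$, with $f$ and $g$ taken from two $w$-balanced families, again form a $w$-balanced family. The constant grows with each multiplication, however, and we need a bound for arbitrarily many factors.

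\begin{thm}\label{balanced}
The family of all finite products of polynomials $P_{\mu,n}$ with $|\mu|\le w$ is $w$-balanced.
\end{thm}

We first treat powers of one polynomial, then a single factor with $n$ large, and then combine the two.

\subsection{Level sets and powers}

A Laurent polynomial $f$ with nonnegative coefficients is the integral over $\lambda>0$ of the indicator functions of its level sets $\{x:f[x]>\lambda\}$. Break each level set into maximal progressions of step $d$. The result is a finite nonnegative combination of progressions, which we call the \emph{level decomposition} of step $d$.

\begin{lemma}\label{level}
Let $f$ be symmetric with nonnegative coefficients, and let $\delta\ge d$. Suppose that
\begin{itemize}
\item[(L1)] $f[x]\le f[x+d]$ whenever $x\le-\delta$, and
\item[(L2)] $f[x]\le f[y]$ whenever $x+\delta\le y\le0$ and $y\equiv\pm x\pmod d$.
\end{itemize}
Then the level decomposition of step $d$ has all midpoints $|a|\le2\delta$, and its progressions of length one lie in $(-\delta,\delta)$.
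\end{lemma}

\begin{proof}
Suppose that a maximal progression runs from $\alpha$ to $\beta$, with $\alpha+\beta<-4\delta$. If $\beta\le-\delta$, then (L1) puts $\beta+d$ in the level set. Otherwise $|\beta+d|\le\beta+3\delta<-\alpha-\delta$, and (L2) with $x=\alpha$ and $y=-|\beta+d|$ does the same. Both contradict maximality. Symmetry gives the other bound, and the last assertion follows from (L1).
\end{proof}

The next proof uses the saddle point method, as in Odlyzko and Richmond's study of high convolution powers \cite{OR}.

\begin{lemma}\label{powers}
Let $Q$ be symmetric with nonnegative coefficients and with all exponents in one coset of $\Z$. Suppose that its lowest exponent is $x_0$, and that $x_0+d$ is also an exponent for some $1\le d\le w$. Then $\{Q^n:n\ge0\}$ is $w$-balanced.
\end{lemma}

\begin{proof}
Write $Q=t^{x_0}\sum_{b=0}^mq_bt^{gb}$, where $q_m>0$ and $S=\{b>0:q_b>0\}$ has greatest common divisor $1$. Then $d/g\in S$. Write $Q^n=t^{nx_0}\sum_ia_it^{gi}$. We may assume that $n$ is large.

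A sequence in $\{0,\ldots,m\}^n$ with sum $i$ has at least $n-i$ zeros. Changing one zero to $b\in S$ and double counting gives $(n-i)q_ba_i\le(i+b)q_0a_{i+b}$. So for a small fixed $\varepsilon>0$,
\begin{equation}\label{tail}
a_i\le a_{i+b}\qquad(b\in S,\ i\le2\varepsilon n).
\end{equation}

Now let $\varepsilon n\le i\le mn/2$. Choose $\theta\le0$ so that the probability distribution proportional to $q_be^{\theta b}$ has mean $i/n$. Then $\theta$ lies in a fixed compact interval. Also $-\theta\ge(m/2-i/n)/m^2$, since the derivative of the mean with respect to $\theta$ is the variance. Let $Y$ be a sum of $n$ independent samples, and let $\varphi$ be the characteristic function of one sample minus its mean. Uniformly in $\theta$, one has $|\varphi(z)|\le e^{-cz^2}$ on $[-\pi,\pi]$ for some $c>0$, and $\log\varphi(z)=-\sigma^2z^2/2+O(|z|^3)$ near $0$, where $\sigma^2$ is the variance. Fourier inversion gives $\Pr(Y=i)\asymp n^{-1/2}$ and
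\[
\Pr(Y=i+1)-\Pr(Y=i)=O\Big(\int_{-\pi}^{\pi}(z^2+nz^4)e^{-cnz^2}dz\Big)=O(n^{-3/2}).
\]
As $a_{i+1}/a_i=e^{-\theta}\Pr(Y=i+1)/\Pr(Y=i)$, there is a constant $C$ with
\begin{equation}\label{bulk}
\log\frac{a_{i+1}}{a_i}\ge\frac{mn/2-i-C}{m^2n}\qquad(\varepsilon n\le i\le mn/2).
\end{equation}

Inequalities \eqref{tail} and \eqref{bulk} give (L1) for $Q^n$, with $\delta$ independent of $n$. Fix an integer $h_0\ge2C$ such that every integer $h\ge h_0$ is a sum of elements of $S$. If $h_0\le h<2h_0$ and $i+h\le mn/2$, then $a_i\le a_{i+h}$: iterate \eqref{tail} when $i<\varepsilon n$, and sum \eqref{bulk} otherwise. The same inequality follows for all $h\ge h_0$, which gives (L2). Now apply Lemma~\ref{level}.
\end{proof}

\subsection{A single factor}

We need a form of partial fractions that preserves positivity.

\begin{lemma}\label{corner}
Let $s\ge2$, and let $R$ be a nonempty finite sum of series $t^c/\prod_{i=1}^s(1-t^{d_i})$, each with $c\ge0$, all $d_i\le D$, and $\gcd(d_1,\ldots,d_s)=1$. Define $\kappa$ by $R\sim(s-1)!\,\kappa\,(1-t)^{-s}$ as $t\to1$. Then $R=\varphi_1+\cdots+\varphi_D$ for power series $\varphi_d$ with nonnegative coefficients such that, for some constant $C$:
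\begin{itemize}
\item[(a)] $\varphi_d[y]\le\varphi_d[y']$ for all integers $y,y'$ with $y'=y+d$ or $y'\ge y+C$;
\item[(b)] for large $y$, the difference $\varphi_d[y]-\kappa y^{s-1}/D$ is a quasipolynomial of period $d$ and degree at most $s-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $R_0=1/\prod_{i=1}^p(1-t^{d_i})$ with $p\ge2$ and with arbitrary $g=\gcd(d_1,\ldots,d_p)$. Choose $h\in g\Z$ such that every multiple of $g$ from $h$ onward is a sum of $d_i$'s. The polynomial
\[
\rho=t^h\prod_{i=1}^p\frac g{d_i}\cdot\frac{1-t^{d_i}}{1-t^g}
\]
has nonnegative coefficients summing to $1$, and $\rho R_0$ is a positive multiple of $t^h/(1-t^g)^p$. Moreover, $1-\rho$ is a convex combination of binomials $1-t^{h'}$, each of which telescopes into a sum of terms $t^c(1-t^{d_i})$. So $(1-\rho)R_0$ is a nonnegative combination of shifted series with $p-1$ factors in the denominator.

Iterating gives $R=Q_0+Q_1+\cdots+Q_D$, where $Q_0\neq0$ is a nonnegative combination of series $t^c/(1-t)^s$, and $Q_d$ for $d\ge1$ is a nonnegative combination of series $t^c/(1-t^d)^p$ with $1\le p<s$. Put $\varphi_d=Q_0/D+Q_d$. Then (b) and the case $y'=y+d$ of (a) are immediate.

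For the other case we may assume $y\ge0$. We have $Q_d[y]=O((y+1)^{s-2})$. On the other hand, for $y'\ge y+C$,
\[
Q_0[y']-Q_0[y]\ge c_1(C-c_2)(y+1)^{s-2},
\]
with $c_1>0$ and $c_2$ independent of $C$. So a large $C$ works.
\end{proof}

\begin{prop}\label{single}
For each partition $\mu$ there are constants $\delta_0,n_0$ with the following property. For $n\ge n_0$, the polynomial $P_{\mu,n}$ is a nonnegative combination of progressions with steps at most $|\mu|$, lengths at least $2$, and midpoints $|a|\le\delta_0$.
\end{prop}

\begin{proof}
If $s=1$, then $P_{\mu,n}=\pr n_{\mu_1}$. So let $s\ge2$. Since $P_{g\mu,n}(t)=P_{\mu,n}(t^g)$, we may assume that $\gcd(\mu_1,\ldots,\mu_s)=1$. Throughout, $n$ is large and constants depend only on $\mu$. Write $P=P_{\mu,n}$, $D=|\mu|$ and $\mu_I=\sum_{i\in I}\mu_i$. All coefficient functions below live on the coset $(n-1)D/2+\Z$. Put
\[
L=nD/2,\qquad B=n(\mu_1-D/2),\qquad \kappa=\frac1{(s-1)!\,\mu_1\cdots\mu_s}.
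\]
Then $L-B\ge n$, and $B\ge0$ when $s=2$. We use three overlapping zones:
\[
Z_\out=\{|x|\ge L-\tfrac n2\},\qquad
Z_\md=\{B+\tfrac n5\le|x|\le L-\tfrac n5\},\qquad
Z_\inn=\{|x|\le B+\tfrac n2\}.
\]
When $B<0$, omit $Z_\inn$ and the lower bound in $Z_\md$.

The plan is to write $P=f_1+\cdots+f_D$ so that Lemma~\ref{level} applies to $f_d$ with step $d$. We do this on each zone and then glue.

\medskip\noindent
{\sf Step 1. The limit shape.}
Let $U_1,\ldots,U_s$ be independent and uniform on $[-\frac12,\frac12]$, and let $W_i$ be the density of $\mu_iU_i+\cdots+\mu_sU_s$. Each $W_i$ is even and log-concave. Put
\[
V(x)=n^{s-1}W_1(x/n)=\kappa\sum_{I\subseteq\{1,\ldots,s\}}(-1)^{|I|}(x+L-n\mu_I)_+^{s-1}.
\]
Then
\begin{equation}\label{V-ends}
V(x)=\kappa(L-|x|)_+^{s-1}\ \text{ on }Z_\out,\qquad
V(x)=\frac{n^{s-1}}{\mu_1}-\kappa(|x|-B)_+^{s-1}\ \text{ on }Z_\inn.
\end{equation}
The second formula comes from $\mu_1W_1(z)=\int_{z-\mu_1/2}^{z+\mu_1/2}W_2$. We claim that, for some $c>0$,
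\begin{equation}\label{slope}
V'(x)\ge c\,n^{s-3}|x|\qquad\text{for negative }x\in Z_\md.
\end{equation}
For $i<s$ and almost all $z$, one has
\begin{equation}\label{derivative}
\mu_iW_i'(-z)=W_{i+1}(\mu_i/2-z)-W_{i+1}(\mu_i/2+z).
\end{equation}
Suppose that $B\ge0$, and take $i=1$ and $z>0$. The last term vanishes, and the one before it is bounded below on compact subsets of $(B/n,D/2)$. This gives \eqref{slope}.

Suppose that $B<0$. Then $s\ge3$ and $W_2(\mu_1/2)>0$. If $W_2$ were constant on $(-\mu_2/2,\mu_2/2)$, then \eqref{derivative} and unimodality would make $W_3$ constant on $(-\mu_2,\mu_2)$. Continuing, $W_s$ would be constant on $(-\mu_{s-1},\mu_{s-1})$, which is false. Hence $W_2(z)<W_2(0)$ for some $0<z<\mu_1/2$. By log-concavity, the slope of $W_2$ is bounded away from zero near $\mu_1/2$, so $W_1'(-z)\ge cz$ for small $z>0$. Log-concavity of $W_1$ then bounds $W_1'(-z)$ below on compact subsets of $(0,D/2)$. This proves \eqref{slope}.

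\medskip\noindent
{\sf Step 2. Three local decompositions.}
Call $f$ \emph{$d$-regular} on a set $Z$ if $h=f-V/D$ satisfies
\[
h[x]=O(n^{s-2}),\qquad h[x+d]-h[x]=O(n^{s-3})
\]
for arguments in $Z$. On each zone we write $P$ as a sum of $D$ symmetric functions, the $d$th being $d$-regular on the part of that zone inside $Z_\md$.

\emph{The middle zone.} M\"obius inversion over the set partitions $\tau$ of $\{1,\ldots,s\}$ gives
\begin{equation}\label{mobius}
P=\sum_\tau c_\tau\prod_{I\in\tau}\pr n_{\mu_I},
\end{equation}
where the integers $c_\tau$ are independent of $n$, and $c_\tau=1$ for the finest partition. Expanding the numerators $1-t^{n\mu_I}$ gives $t^{L-D/2}P=\sum_It^{n\mu_I}R_I$, with proper rational functions $R_I$ independent of $n$. Their poles are roots of unity of order at most $D$. The pole at $1$ has order $s$, and the others have smaller order because the $\mu_i$ have no common factor. Thus, for $y\ge0$,
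\[
R_I[y]=(-1)^{|I|}\kappa y^{s-1}+\sum_{d=1}^DQ_{I,d}(y),
\]
where $Q_{I,d}$ is a quasipolynomial of period $d$ and degree at most $s-2$. Extend $Q_{I,d}$ by zero to $y<0$, and let $f_d^\md$ be the even part of
\[
x\longmapsto V(x-D/2)/D+\sum_IQ_{I,d}(x+L-D/2-n\mu_I).
\]
These functions sum to $P$. For $s\ge3$ they are $d$-regular on $Z_\md$, since $V'$ has Lipschitz constant $O(n^{s-3})$ and each extension by zero contributes increments of size $O(1)$. For $s=2$ they are $d$-regular there because all breakpoints are within a bounded distance of $\pm L$ or $\pm B$, away from $Z_\md$.

\emph{The outer zone.} Let $R_\mu=\sum t^{\mu_1y_1+\cdots+\mu_sy_s}$, summed over distinct integers $y_i\ge0$. Then $P[x]=R_\mu[L-D/2-|x|]$ on $Z_\out$. Sorting the $y_i$ writes $R_\mu$ as a sum of series $t^c/\prod(1-t^{d_i})$, where the $d_i$ are the partial sums of a rearrangement of $\mu$. So Lemma~\ref{corner} applies, with our $\kappa$, and gives $R_\mu=\sum\varphi_d$. Put
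\[
f_d^\out[x]=\varphi_d[L-D/2-|x|].
\]
Regularity follows from Lemma~\ref{corner}(b) and \eqref{V-ends}.

\emph{The inner zone.} Let $B\ge0$. A term of \eqref{mobius} in which $\{1\}$ is not a block has the form $\pr n_dQ$ with $\mu_1<d\le D$. Here $Q$ is symmetric, is supported in $|x|\le(n-1)(D-d)/2$, and has coefficients of total absolute value $O(n^{s-2})$. On $Z_\inn$ this term is unchanged if $\pr n_d$ is prolonged infinitely in both directions. So it agrees there with a symmetric $d$-periodic function of size $O(n^{s-2})$.

The other terms sum to $\pr n_{\mu_1}P_{\mu',n}$, where $\mu'=(\mu_2,\ldots,\mu_s)$. Write $\pr n_{\mu_1}$ as a doubly infinite progression minus two tails. On $Z_\inn$ the tails contribute $-R'[|x|-B-D/2]$, where $R'=R_{\mu'}/(1-t^{\mu_1})$. The infinite progression contributes a symmetric $\mu_1$-periodic function, whose values are the sums of the coefficients of $P_{\mu',n}$ over residue classes modulo $\mu_1$. These sums equal $n^{s-1}/\mu_1+O(n^{s-2})$, since $P_{\mu',n}$ is $n^{s-1}+O(n^{s-2})$ at $t=1$ and is $O(n^{s-2})$ at the other $\mu_1$th roots of unity.

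Distribute the constant $n^{s-1}/\mu_1$ equally among the $D$ periods, and write $R'=\sum\psi_d$ by Lemma~\ref{corner}. We obtain $P=\sum f_d^\inn$ on $Z_\inn$, where
\[
f_d^\inn[x]=\Gamma_d[x]-\psi_d[|x|-B-D/2]
\]
and $\Gamma_d=n^{s-1}/(\mu_1D)+O(n^{s-2})$ is symmetric and $d$-periodic. By Lemma~\ref{corner}(b) and \eqref{V-ends}, the function $f_d^\inn$ is $d$-regular on $Z_\inn\cap Z_\md$, and equals $V/D+O(n^{s-2})$ on all of $Z_\inn$.

\medskip\noindent
{\sf Step 3. Gluing.}
Let $\chi_\out$ be $1$ for $|x|\ge L-n/4$ and $0$ for $|x|\le L-n/3$. Let $\chi_\inn$ be $1$ for $|x|\le B+n/4$ and $0$ for $|x|\ge B+n/3$. Interpolate linearly, and take $\chi_\inn=0$ when $B<0$. Put
\[
f_d=\chi_\out f_d^\out+(1-\chi_\out-\chi_\inn)f_d^\md+\chi_\inn f_d^\inn.
\]
The $f_d$ are symmetric and sum to $P$. The cutoffs have slope $O(1/n)$, so $f_d$ is $d$-regular on $Z_\md$. Also $f_d\ge0$. This is clear where $\chi_\out=1$, and elsewhere $f_d=V/D+O(n^{s-2})$ with $V$ of order $n^{s-1}$.

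We check (L1) and (L2) for $f_d$, with a large constant $\delta$. Once (L1) is known, it suffices to check (L2) for $\delta\le y-x<\delta+d$. So in either condition we may assume that both points lie in $\{\chi_\out=1\}$, or both in $\{\chi_\inn=1\}$, or both in $Z_\md$. The first two cases follow from Lemma~\ref{corner}(a), using $\Gamma_d[x]=\Gamma_d[y]$ for $y\equiv\pm x\pmod d$.

For $x<y\le0$ in $Z_\md$ with $y\equiv\pm x\pmod d$, inequality \eqref{slope} gives
\begin{equation}\label{gain}
f_d[y]-f_d[x]\ge n^{s-3}\big(c'(x^2-y^2)-C'|x|\big)
\end{equation}
with constants $c',C'>0$. To bound the change in $h=f_d-V/D$ here, use $h=O(n^{s-2})$ and $|x|\ge n/5$ if $B\ge0$. If $B<0$, add up the at most $2|x|/d$ increments of $h$ from $x$ to $\pm y$. Since $x^2-y^2\ge(y-x)|x|$, we obtain (L2). When $y=x+d$, regularity allows $C'$ in place of $C'|x|$, and we obtain (L1).

By Lemma~\ref{level}, the level decomposition of each $f_d$ has bounded midpoints.

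\medskip\noindent
{\sf Step 4. Removing progressions of length one.}
These occur only at points $|x|<\delta$, with weight at most $|f_d[x]-f_d[x+d]|$. If $B>0$, there are none, since $f_d=\Gamma_d$ for $|x|\le B$. Otherwise their total weight is at most $C''\omega$, where $\omega=1$ if $B=0$ and $\omega=n^{s-3}$ if $B<0$.

Fix a residue class modulo $d$. For a large constant $\delta_0$, we have $f_d[y]-f_d[x]\ge C''\omega$ for all $x,y$ in this class with $|y|\le2\delta$ and $|x|\ge\delta_0$. Indeed, by (L1) we may assume $|x|<\delta_0+d$. Then use $\psi_d[z]\to\infty$ if $B=0$, and \eqref{gain} if $B<0$.

Hence the level decomposition contains progressions $J\subset(-\delta_0,\delta_0)$, of total weight at least $C''\omega$, that contain every point of the class in $[-2\delta,2\delta]$. Match each one-point progression $\{x\}$ with an equal weight of these. Replace each pair $J,\{x\}$ by $J\cap(-\infty,x]$ and $J\cap[x,\infty)$. Both have length at least $2$, and their midpoints lie in $(-\delta_0,\delta_0)$.
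\end{proof}

\subsection{Arbitrarily many factors}

\begin{proof}[Proof of Theorem~\ref{balanced}]
Choose $\delta_0,n_0$ that work in Proposition~\ref{single} for all $|\mu|\le w$.

Each of the finitely many $P_{\mu,n}$ with $n<n_0$ is constant or satisfies the hypothesis of Lemma~\ref{powers}. Indeed, its lowest exponent comes from $y_i=i-1$. If $n>s$, raising $y_s$ by one adds $\mu_s$ to the exponent. If $n=s$ and some $\mu_i>\mu_{i+1}$, exchanging $y_i$ and $y_{i+1}$ adds $\mu_i-\mu_{i+1}$. In the remaining case $P_{\mu,n}$ is constant.

By symmetry, each $P_{\mu,n}$ with $n\ge n_0$ is a nonnegative combination of factors
\[
(t^a+t^{-a})\pr m_d\qquad(0\le a\le\delta_0,\ d\le w,\ m\ge2).
\]
There are finitely many \emph{types} $(a,d)$. Expand the given product, and in each term pair off factors of the same type. For $m,m'\ge2$, the sum \eqref{CG} for $\pr m_d\pr{m'}_d$ has at least two terms. Group these into consecutive twos and threes, and use
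\[
\pr{q}_d+\pr{q+2}_d=\pr2_d\pr{q+1}_d,\qquad
\pr q_d+\pr{q+2}_d+\pr{q+4}_d=\pr3_d\pr{q+2}_d.
\]
Each pair of factors becomes a sum of terms, each a centered progression of step $d$ times
\[
(t^a+t^{-a})^2\pr2_d\qquad\text{or}\qquad(t^a+t^{-a})^2\pr3_d.
\]
These finitely many polynomials also satisfy the hypothesis of Lemma~\ref{powers}.

After applying \eqref{CG} again, our product is a nonnegative combination of terms with the following factors:
\begin{itemize}
\item one power of each polynomial in a fixed finite list covered by Lemma~\ref{powers};
\item at most one unpaired factor of each type;
\item one centered progression of each step $d\le w$.
\end{itemize}
The number of these factors is bounded in terms of $w$, and each ranges over a $w$-balanced family. Lemma~\ref{merge}(b) finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

The bijection $\pi$ was given after Lemma~\ref{fiber}. Fix $N$ and $X$ as in that lemma. By Section~\ref{reduction}, we need a $G_N$-equivariant injection $X^k\into X^j$. We may assume that $X^k\ne\varnothing$, so $\ell\le k$.

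The width will be used only to bound the $G_N$-orbits of active flats in this $N$. If $E\in\G$, these orbits have size at most $\max(k,1)$, because $E$ is fixed. This accounts for the last sentence of the theorem.

\subsection{Part (i)}

Let $\delta$ be the constant supplied by Theorem~\ref{balanced}, and put $T(w)=\lceil2\delta\rceil$. By \eqref{div} and Lemma~\ref{compare}, every product of polynomials $P_{\mu,n}$ with $|\mu|\le w$ satisfies \eqref{goal}. Lemma~\ref{reduce} gives the injection.

If $w\le2$, then $G_N$ acts on $X$ through a $2$-group, and the proof of (ii) below shows that $T(w)=0$ works.

Now let $w=3$. Let $\U$ consist of the nonnegative combinations of products of centered progressions of steps $1,2,3$. We claim that $P_{\mu,n}\in\U$ for $|\mu|\le3$. This is clear if $\mu$ has one part. For $\mu=(1,1)$ or $(1,1,1)$, the polynomial is a multiple of the character of an exterior power of the $\mathfrak{sl}_2$-module with character $\pr n_1$, so it lies in $\U$. Finally, $\pr n_3+\pr2_1\pr{n-1}_3=\pr{3n-2}_1$, so
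\[
P_{(2,1),n}=\pr n_2\pr n_1-\pr n_3=\pr2_1\pr{n-1}_3+\big(\pr n_2\pr n_1-\pr{3n-2}_1\big).
\]
Rewrite $\pr n_1$ and $\pr{3n-2}_1$ using
\begin{equation}\label{parity}
\pr{2m}_1=\pr2_1\pr m_2,\qquad\pr{2m+1}_1=\pr{m+1}_2+\pr m_2\qquad(\pr0_2:=0).
\end{equation}
The subtracted terms are then the longest terms in the expansions \eqref{CG} of $\pr n_2\pr n_1$. This proves the claim.

By \eqref{CG}, each member of $\U$ is a nonnegative combination of products $\pr a_1\pr b_2\pr c_3$. By \eqref{CG} and \eqref{parity}, the product $\pr a_1\pr b_2$ is a sum of centered progressions of step $1$ if $a$ is even, and of step $2$ if $a$ is odd. Apply Lemma~\ref{merge}(b) with $\{d,e\}=\{1,3\}$ or $\{2,3\}$. In all four cases $(d-1)e\le d+1$. So Lemma~\ref{compare} applies as soon as $\min(u,v)\ge2$, and $T(3)=2$ works.

\subsection{Part (ii)}

Suppose that $G_N$ acts on $X$ through a $p$-group. For a power $q$ of $p$, let $\U_q$ be the set of finite sums of products of centered progressions whose steps divide $q$. Put
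\[
\Theta(f)=\frac{f(t)^p-f(t^p)}p.
\]
If $f$ is the character of an $\mathfrak{sl}_2$-module $M$, then $\Theta(f)$ is the character of the $e^{2\pi i/p}$-eigenspace of the cyclic shift on $M^{\otimes p}$. So $\Theta(\pr n_d)$ is a sum of centered progressions of step $d$. The identities
\[
\Theta(fg)=\Theta(f)g^p+f(t^p)\Theta(g),\qquad
\Theta(f+g)=\Theta(f)+\Theta(g)+\sum_{i=1}^{p-1}\tfrac1p\tbinom pif^ig^{p-i}
\]
now show that $\Theta$ preserves $\U_q$.

Let $K_q$ be a Sylow $p$-subgroup of $\symm_q$, so that $K_{pq}=K_q\wr\Z/p$. We claim that the $K_q$-orbits on $\{0,\ldots,n-1\}^q$ can be sorted into classes whose enumerators, centered at the middle rank, lie in $\U_q$. This is clear for $q=1$.

The $K_{pq}$-orbits correspond to necklaces of $p$ orbits of $K_q$. Since $p$ is prime, a nonconstant necklace has point stabilizer $H_1\times\cdots\times H_p$, where the $H_i$ are the stabilizers of its beads. A constant necklace has stabilizer $H\wr\Z/p$. Therefore each nonconstant necklace of classes gives one new class, with enumerator $f_1\cdots f_p$. Necklaces whose beads all lie in one class, with enumerator $f$, give two new classes, with enumerators $f(t^p)$ and $\Theta(f)$. All of these lie in $\U_{pq}$, which proves the claim.

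Now let $q\le w$ be the largest size of an orbit of active flats, or $1$ if there is none. The image of $G_N$ lies in a product $K$ of Sylow subgroups, one for each orbit. Taking products of classes gives enumerators in $\U_q$. Pass through the steps $1,p,p^2,\ldots,q$ in turn, alternating \eqref{CG} with Lemma~\ref{merge}(a). This writes any member of $\U_q$ as a sum of progressions of step $q$ with
\[
2|a|\le(p-1)+(p^2-p)+\cdots+(q-q/p)=q-1.
\]
Since $q$ divides $u$ or $v$, Lemma~\ref{compare} and Section~\ref{reduction} give the injection.

\subsection{Part (iii)}

Here the injection will be a translation, possibly followed by $\pi$. The cases $\ell=0$, $u=0$ and $v=0$ are immediate, so exclude them. Put $i=k-\ell$, so that every coordinate of a point of $X^k$ is at most $i$.

For each $G_N$-orbit $O\subseteq N$, take $\max(0,n_O-1-i)$ coins of value $|O|$. Any selection of coins of total value $z$ gives an equivariant injection $X^k\into X^{k+z}$: add to each coordinate in $O$ the number of coins selected from $O$. Since $k+v=r-j$ and $\pi$ maps $X^{r-j}$ to $X^j$, it suffices to attain $z=u$ or $z=v$.

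By Lemma~\ref{fiber}, $\sum_F(n_F-1)=2i+u+v$. As $|N|=\ell+1$, the total value $\Sigma$ of the coins satisfies
\[
\Sigma\ge u+v-(\ell-1)i\ge\ell(\ell-1),
\]
and $\Sigma>0$. The distinct coin values sum to at most $\ell+1$. Hence the most frequent value $d$ occurs at least $\ell-1$ times, and every other value is at most $e:=\ell+1-d\le\ell$. Coins come only from active flats, so $d\le w$.

Among any $d$ integers, some nonempty subset has sum divisible by $d$. So all but at most $d-1$ of the other coins can be tied into bundles whose values are multiples of $d$ not exceeding $de$. The leftover coins are worth at most $(d-1)e\le\lfloor\ell^2/4\rfloor\le\binom\ell2$. Thus the bundles and the coins of value $d$ are together worth at least
\[
u+v-(\ell-1)i-\tbinom\ell2\ \ge\ u+v-\tbinom k2\ \ge\ \max(u,v).
\]
Every multiple of $d$ up to their total worth is attainable: take bundles until the next would overshoot or none remain, and finish with coins of value $d$, of which there are at least $e-1$. Since $d$ divides $u$ or $v$, the proof of Theorem~\ref{main} is complete. \qed

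\section{Sharpness}\label{sharpness}

An equivariant injection preserves stabilizers. To rule one out, it suffices to find a subgroup that is the stabilizer of more monomials in degree $k$ than in degree $j$. In this section we write $[n]_d=1+t^d+\cdots+t^{d(n-1)}$ and $[n]=[n]_1$.

\begin{lemma}\label{realize}
Let $m\ge1$, and let $d_1,\ldots,d_m\ge2$, $n_1,\ldots,n_m\ge1$, $h\ge0$ and $1\le c\le\min_id_i$ be integers. Put $r=2h+\sum_id_i(n_i+1)+c-1$. There is a triple of rank $r+1$ and width at most $\max_id_i$, with $E\in\G$, and a subgroup $H$ such that the FY-monomials with stabilizer $H$ are counted, by degree, by a positive multiple of
\[
t^{h+d_1+\cdots+d_m}\,[c]\,[n_1]_{d_1}\cdots[n_m]_{d_m}.
\]
\end{lemma}

\begin{proof}
Fix a prime $p>r$. Let $E$ be a disjoint union of \emph{blocks}: $p$ special blocks of size $2$, and for each $i$ a family of blocks of size $n_i+1$ indexed by $\Z/d_i\times\Z/p$. The group
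\[
G=\symm_p\times\prod_i(\Z/d_i\times\Z/p)
\]
acts on $E$ by permuting the indices of the blocks. Let $\M$ be uniform of rank $r+1$, and let $\G$ consist of the singletons, the blocks and $E$. This is a building set, since proper flats have Boolean lower intervals.

An extended support consists of $E$ and blocks of total size at most $r$. A block $F$ has $n_F=|F|-1$, so special blocks are inactive. The stabilizer in $\Z/d_i\times\Z/p$ of a nonempty set of fewer than $p$ blocks from the $i$th family lies in $\Z/d_i$. This bounds the width.

Take $H=(\symm_h\times\symm_{p-h})\times\prod_i\Z/d_i$. A monomial with stabilizer $H$ uses exactly the first $h$ special blocks, since the complementary set is too large. From the $i$th family it uses a nonempty union of cosets of $\Z/d_i$, with constant exponent on each coset. The $h$ special blocks and one coset from each family already have total size $r+1-c$, which leaves no room for another coset. There are $p^m$ choices of cosets, and each contributes the stated polynomial.
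\end{proof}

\begin{lemma}\label{obstruct}
Suppose that $d$ divides neither $u$ nor $v$. Let $u',v'\in\{1,\ldots,d-1\}$ be their residues, and put $i=\max(0,d-u'-v')$. If $k\ge d+i$, then some triple of rank $r+1$ and width at most $d$, with $E\in\G$, has no equivariant injection $\FY^k\into\FY^j$.
\end{lemma}

\begin{proof}
Write $2i+u+v=d(n-1)+c-1$ with $1\le c\le d$. Apply Lemma~\ref{realize} with $m=1$ and $h=k-d-i$; this gives $r=2k+u+v$, as required. Degrees $k$ and $j$ correspond to the coefficients of $t^i$ and $t^{i+u}$ in $[c][n]_d$.

If $u'+v'\ge d$, then $i=0$ and $c-1=u'+v'-d<u'$. Otherwise $c-1=i<i+u'<d$. In both cases the first coefficient is $1$ and the second is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The first assertion follows from Lemma~\ref{obstruct}, since $d+i\le2d-2$.

For the second, let $u=(w-1)(w-2)-1$. By Sylvester's theorem, this is the largest integer that is not a nonnegative integer combination of $w-1$ and $w$. Let $v=w!$ and $k=2w-1$, so that \eqref{div} holds and $\min(u,v)=u$. Write $u+v=(w-1)(n_1-1)+w(n_2-1)$, and apply Lemma~\ref{realize} with $(d_1,d_2)=(w-1,w)$, $h=0$ and $c=1$. The stabilizer $H$ occurs in degree $k$ but not in degree $k+u$. Hence $T(w)>u$.
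\end{proof}

\begin{proof}[Proof of Corollary~\ref{classify}]
(i) If $\operatorname{lcm}(1,\ldots,k)$ divides $u$, then $v\ge u\ge k(k-1)$, and Theorem~\ref{main}(iii) applies with $w=k$. If some $d\le k$ does not divide $u$, choose $v\ge u$ with $v\equiv-u\pmod d$, and apply Lemma~\ref{obstruct} with $i=0$.

(ii) Here $u=1$ and $v=r-2k-1$. Theorem~\ref{main}(i) gives the injection if $w=1$, or if $w=2$ and $r$ is odd. By the last sentence of the theorem, it also does so for any width if $k\le1$, or if $k=2$ and $r$ is odd. When $r=7$ and $k=3$, use $\pi$. This covers all the listed cases.

In the remaining cases apply Lemma~\ref{obstruct}, again with $i=0$. If $w\ge2$ and $r\ge6$ is even, take $d=2$ and $k=(r-2)/2$. If $w\ge3$ and $r\ge9$ is odd, take $d=3$ and $k=(r-3)/2$.

(iii) Here $r=n-2$. Identify the minimal building set with the subsets of $\{1,\ldots,n\}$ of size at least $2$. A family is nested when any two of its members are disjoint or comparable. Moreover, $m_N(F)+1$ is the number of maximal proper subsets of $F$ among the members of $N$ and the singletons. So a proper active set has at least $4$ elements, and the sets in one orbit are disjoint. The width is therefore at most $\max(1,\lfloor n/4\rfloor)$, and (ii) gives \eqref{ANR} for $n\le7$ and $n=9,11$.

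For the other $n$, write $n=ad+c$ with $a\ge4$, as in the table below. Split $\{1,\ldots,n\}$ into cells $F_1,\ldots,F_d$ of size $a$ and a cell $C$ of size $c$, and let $H=(\symm_a\wr\symm_d)\times\symm_c$. Applying transpositions shows that each member of an $H$-stable nested family is a union of cells. Exchanging cells then shows that a proper member is some $F_i$, or $C$, or $F_1\cup\cdots\cup F_d$.

An $H$-fixed monomial has stabilizer exactly $H$ precisely when the $F_i$ occur in it. These monomials are counted by $t^d[a-2]_d\,Q_c$, where
\[
Q_0=[d-1],\qquad Q_1=[d]+t[d-2],\qquad Q_3=[d+2]+t[3][d-2]+t[d]+t^2[d-2].
\]
The summands record which of $F_1\cup\cdots\cup F_d$ and $C$ occur as proper members of the support. Starting in degree $d$, the coefficients are as follows.
\begin{center}
\begin{tabular}{|c|c|l|}\hline
$n$&$(a,d,c)$&first coefficients\\ \hline\hline
$2a\ge8$&$(a,2,0)$&$1,0,1$\\ \hline
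$13$&$(4,3,1)$&$1,2,1,1,2$\\ \hline
$15$&$(5,3,0)$&$1,1,0,1$\\ \hline
$4a+1\ge17$&$(a,4,1)$&$1,2,2,1,1,2$\\ \hline
$4a+3\ge19$&$(a,4,3)$&$1,3,5,5,4,4,5$\\ \hline
\end{tabular}
\end{center}
None of these sequences is unimodal, whereas \eqref{ANR} together with $\pi$ would force unimodality.
\end{proof}

\section{Further questions}\label{further}

Fix $w$ and $k\ge2w-2$. Theorems~\ref{main} and~\ref{sharp} decide whether all triples of width at most $w$ admit an injection $\FY^k\into\FY^j$, except possibly when $0<\min(u,v)<T(w)$. We have found the least threshold only for $w\le3$, where it equals $(w-1)(w-2)$.

\begin{question}
Does Theorem~\ref{main}(i) hold with $T(w)=(w-1)(w-2)$ for every $w$?
\end{question}

Theorem~\ref{main} gives injections $\FY^k\into\FY^{k+u}$ throughout the range $k+u\le r/2$ whenever $u$ is a sufficiently large multiple of $\operatorname{lcm}(1,\ldots,w)$. A positive answer would give them for $u=\operatorname{lcm}(1,\ldots,w)$ itself, which is the least possible period by Theorem~\ref{sharp}.

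\end{document}
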